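# A SHORT PROOF OF THE CLASSIFICATION OF COBLE SURFACES

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $X$ be a smooth projective rational surface. One calls $X$ a *Coble surface* when $-2K_X$ is effective and $-K_X$ is not. The name goes back to Coble's study [Co] of the plane blown up at the ten nodes of a rational sextic.

Dolgachev and Zhang classified these surfaces in [DZ, Theorems 2.5, 2.8 and 3.2]. The link between the classical example and Halphen surfaces is also treated in [CaD, §3], and later papers such as [Ko] and [Pi] study automorphisms of special Coble surfaces. We know of no other proof of the general classification.

The classification starts by contracting a $(-1)$-curve on a minimal Coble surface. The resulting surface $Y$ has exactly one anticanonical divisor $A$, and the mobile part $|M|$ of $|-2K_Y|$ has genus one or zero. In genus one, the surface comes from a Halphen surface of index two or from a Jacobian elliptic surface. In genus zero, there is a list of sixteen configurations of curves on $\mathbb P^2$ or on a ruled surface $\mathbf F_n$. We prove these statements as Theorems 2.4, 2.6 and 3.2. The applications in [DZ, §§4–6] are not discussed.

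Two steps shorten the proof. First, we contract the $(-1)$-curves orthogonal to $M$ and ask whether the adjoint class is nef. This determines $M$ in both genera at once, with no information about its general member. Second, $2A$ is a member of $|-2K_Y|$ and no part of $A$ moves. In genus zero this forces the image of the fixed part to be a reduced member of the mobile system plus twice a divisor of known class, and the list can then be read off. We need no preliminary study of linear systems of genus zero or one, no classification of surfaces of minimal degree, no structure theory of elliptic surfaces, and no cohomology of non-reduced curves. The main tools are Riemann–Roch, the Hodge index theorem and the cone theorem for smooth surfaces.

The list needs two corrections. In Case (1) of [DZ, 3.2] the support of the sextic need not have normal crossings, and in Case (10) the multiplicity $g_1=3$ must be allowed. Examples 3.8 and 3.9 show that both changes are necessary. Every other assertion of the list is proved, and some are sharpened; for instance, Case (9) never occurs. All references to [DZ] are to the arXiv text.

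The set-up of 1.1, the idea of bounding genera by $h^0(-K_Y)$, and the blow-ups in 2.3 come from [DZ]. So does the use of $2A$, which appears in [DZ, 3.5] for the horizontal components of a pencil. The last step of 3.6 reproves part of a lemma of Miyanishi [DZ, 1.8]. The adjunction step is classical (see [HS] for an account), and Nakayama [Na] uses it in a similar way for log del Pezzo surfaces of index two.

The ground field is algebraically closed, of any characteristic. In characteristics 2 and 3, "elliptic" includes "quasi-elliptic", as is usual for Halphen surfaces [CaD, 2.1].

## 1. Preliminary results

**1.1** Blow up a point of a surface $V$. The members of $|-jK|$ on the new surface correspond to the members of $|-jK_V|$ of multiplicity at least $j$ at that point. Call a Coble surface *minimal* if every birational morphism from it onto a Coble surface is an isomorphism. Every Coble surface then arises from a minimal one by successively blowing up singular points of anti-bicanonical divisors.

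Since $\mathbb P^2$ and $\mathbf F_n$ have anticanonical curves, a Coble surface contains a $(-1)$-curve. On a minimal Coble surface, every $(-1)$-curve satisfies the following hypothesis, which is all that we assume from now on.

$(*)$ *$X$ is a Coble surface, $\pi:X\to Y$ contracts a $(-1)$-curve $E$ to a point $q$, and $|-K_Y|\neq\emptyset$.*

No member of $|-K_Y|$ passes through $q$. Hence
$$|-K_Y|=\{A\},\qquad q\notin A .$$
Some member of $|-2K_Y|$ is singular at $q$, and so differs from $2A$. Write
$$|-2K_Y|=|M|+P,\qquad 2A=M_0+P,\qquad M_0\in|M|, \tag{1.1}$$
where $P$ is the fixed part. Then $M$ is nef and non-zero. The point $q$ lies on neither $M_0$ nor $P$, so some member of $|M|$ is singular at $q$. Pulling back by $\pi$ gives the mobile and fixed parts of $|-2K_X+2E|$. Put
$$m=M^2,\qquad P=\sum_{i=1}^J g_iG_i+H,$$
where $G_1,\dots,G_J$ are the distinct components of $P$ with $M\cdot G_i>0$.

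The pair $(X,E)$ is of *elliptic type* if $|K_Y+M|\ne\emptyset$, and of *rational type* otherwise. In [DZ] the symbol $p_a(N)$ means $h^1(\mathcal O_N)=h^0(K+N)$. In that notation, $(*)$ reads $p_a(-2K_X+2E)=1$, and the two types are $p_a(M)=1$ and $p_a(M)=0$.

We use instead the numerical genus $\gamma(N)=1+\frac12N\cdot(N+K)$, which satisfies
$$\gamma(N+N')=\gamma(N)+\gamma(N')+N\cdot N'-1 .$$

**1.2 Lemma.** *The components of $P$ are smooth rational curves of negative self-intersection, and no three of them have a common point. Moreover,*
$$\gamma(M)+\sum_i\,(M\cdot G_i-1)+\sum_{i<j}G_i\cdot G_j\ \le\ 1. \tag{1.2}$$

*Proof.* For $N>0$, Riemann–Roch gives $h^0(K_Y+N)\ge\gamma(N)$. If $0<N\le P$ and $\gamma(N)\geq 1$, then
$$-K_Y\sim (K_Y+N)+(P-N)+M$$
moves, which is false. Thus $\gamma(N)\le0$ whenever $0<N\le P$.

It follows that each component $C$ of $P$ is smooth and rational. Three components through one point would have a sum with $\gamma\ge1$, so they do not exist. Since $C$ does not move, Riemann–Roch gives $1=h^0(C)\ge C^2+2$.

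Finally, the left side of (1.2) is $\gamma(N)$ for $N=M+\sum G_i$, and $h^0(K_Y+N)\le h^0(K_Y+M+P)=1$. ∎

**1.3** If a $(-1)$-curve is orthogonal to $M$, contract it. The system $|M|$ is then the pull-back of its image. Repeating this as long as possible, we obtain
$$\sigma:Y\to Z,\qquad |M|=\sigma^*|L|,\qquad M_0=\sigma^*L_0,$$
where $L$ is nef and has positive degree on every $(-1)$-curve of $Z$. A bar denotes direct image on $Z$. The divisor $R=K_Y-\sigma^*K_Z$ is effective, and its support is the exceptional locus of $\sigma$. From (1.1) we get
$$2\bar A=L_0+\bar P,\qquad P\sim\sigma^*(-2K_Z-L)-2R. \tag{1.3}$$

We recall the cone theorem for a smooth projective surface $V$, valid in every characteristic ([Mo]; see also [KM, 1.24 and 1.28]). The closed cone of curves of $V$ is the sum of its part where $K_V\ge0$ and of certain rays. Each of these rays is spanned by a $(-1)$-curve, by a fibre of a $\mathbb P^1$-bundle structure on $V$, or by a line on $V=\mathbb P^2$.

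**1.4 Lemma.**

1. *If $(X,E)$ is of elliptic type, then either $L\sim-K_Z$, or $L\sim-2K_Z$ and $K_Z^2=0$.*
2. *If $(X,E)$ is of rational type, then either $Z=\mathbb P^2$ and $\deg L\le2$, or $Z=\mathbf F_n$ and $L\cdot f\le1$ for a fibre $f$ of a ruling.*

*Proof.* Suppose that $K_Z+L$ is not nef. Since $L$ is nef, $K_Z+L$ is negative on one of the rays above. It is non-negative on $(-1)$-curves, so it is negative on a line or on a fibre. This is the conclusion of (2). Lines and fibres are nef, so $K_Z+L$ is not effective. Then neither is $K_Y+M$, and the type is rational.

Suppose that $K_Z+L$ is nef. Then $\gamma(M)=1+\frac12L\cdot(K_Z+L)\ge1$, so the type is elliptic, and (1.2) gives $L\cdot(K_Z+L)=0$. By the Hodge index theorem, $K_Z+L\equiv cL$ for some $c$ with $cL^2=0$. Numerical and linear equivalence agree on $Z$, so we are done if $c=0$.

If $c\neq0$, then $L^2=K_Z^2=0$, and $Z$ contains a $(-1)$-curve $C$. Intersecting $-K_Z\equiv(1-c)L$ with $C$ gives $L\sim-\nu K_Z$, where $\nu=L\cdot C$ is a positive integer. Since $\bar P\sim(2-\nu)\bar A$ is effective, $\nu\le2$. ∎

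## 2. The elliptic case

**2.1** By a fibration we mean a morphism $\varphi:V\to\mathbb P^1$ with $\varphi_*\mathcal O_V=\mathcal O_{\mathbb P^1}$. Its fibres form a complete linear system, and its general fibre is integral [Ba, 7.3].

A *Halphen surface of index $\nu$* is a rational surface with a fibration whose fibres lie in $|-\nu K_V|$. By adjunction, this fibration is elliptic and relatively minimal. Since $K_V^2=0$, the surface contains $(-1)$-curves. For $\nu=1$ they are sections, and the surface is called *Jacobian*.

We treat the two possibilities of Lemma 1.4(1) in turn.

**2.2** Case $L\sim-2K_Z$ and $K_Z^2=0$. By (1.3), $P+2R\sim0$. Hence $P=0$ and $Y=Z$.

The system $|M|=|-2K_Y|$ has no fixed part and has square zero, so it has no base points. Its Stein factorization is a fibration with fibre $F$, and $M\sim aF$. A $(-1)$-curve has degree 2 on $M$, so $a\le2$. If $a=2$, then $-K_Y\sim F$ moves. Thus $a=1$, and $Y$ is a Halphen surface of index 2.

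Intersecting with a $(-1)$-curve also shows that a multiple fibre is twice an anticanonical divisor, so it equals $2A$. By 1.1, $q$ is therefore a singular point of a non-multiple fibre.

**2.3** Case $L\sim-K_Z$. By (1.3), $P+R\sim-K_Y$. Hence
$$A=P+R,\qquad \sigma^*L_0=M_0=P+2R .$$
The second equality shows that every point of $Z$ blown up by $\sigma$ is a singular point of $L_0$. There is at least one such point, because $-K_Z$ moves and $-K_Y$ does not.

Since $\gamma(M)=1$, inequality (1.2) says that the $G_i$ are disjoint and that $M\cdot G_i=1$. Therefore $m=M\cdot M_0=\sum g_i$.

Choose $M_1\in|M|$ having no component in common with $M_0$. It misses $H+R$, and it meets each $G_i$ transversally at one point $x_i$. In suitable local coordinates at $x_i$,
$$M_1=\{v=0\},\qquad M_0=\{u^{g_i}=0\}.$$
So the base points of the pencil spanned by $M_0$ and $M_1$ are removed by $g_i$ blow-ups over each $x_i$, all centred on the proper transform of $M_1$. Call the resulting surface $Y'$, and denote proper transforms by primes. Over $x_i$ we get a $(-1)$-curve $C_i$ and a chain $\Theta_i$ of $g_i-1$ curves of self-intersection $-2$, arranged as
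$$M_1'\ \text{—}\ \underset{C_i}{(-1)}\ \text{—}\ \underbrace{(-2)\ \text{—}\cdots\text{—}\ (-2)}_{\Theta_i}\ \text{—}\ G_i' . \tag{2.1}$$

The $x_i$ lie outside the exceptional locus of $\sigma$. We may therefore make the same blow-ups on $Z$, obtaining a surface $Y_{\min}$ and a morphism $Y'\to Y_{\min}$. Each centre is a smooth point of the proper transform of the anticanonical curve $\bar M_1$. Hence the resulting free pencil on $Y_{\min}$ is anticanonical, and $K_{Y_{\min}}^2=0$. Any $(-1)$-curve is a section of this pencil, so the pencil is a fibration and $Y_{\min}$ is Jacobian.

The fibre $F_1$ corresponding to $L_0$ contains the $\Theta_i+G_i'$. Since $q\notin M_0$, the point $q$ lies neither on $F_1$ nor on any $C_i$. This proves the following theorem.

**2.4 Theorem** ([DZ, 2.8]). *Assume $(*)$ and $L\sim-K_Z$; the latter holds whenever $(X,E)$ is of elliptic type and $m>0$. Then $\sum g_i=m$. There is a relatively minimal Jacobian rational elliptic surface $Y_{\min}$ with a singular fibre $F_1$, disjoint sections $C_1,\dots,C_J$, and chains $\Theta_i+G_i'$ of length $g_i$ in $F_1$, arranged as in (2.1), from which $X$ is recovered in three steps.*

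1. *Blow up at least one singular point of $F_1$, together with points infinitely near to those chosen, all away from the $C_i+\Theta_i$. On the resulting surface $Y'$ the $J$ chains $C_i+\Theta_i+G_i'$ are disjoint.*
2. *Blow up a point $q\notin\bigcup C_i$ on a fibre other than $F_1$. This produces $E$.*
3. *Contract the chains $C_i+\Theta_i$ to smooth points.*

On $Y_{\min}$ itself the $G_i'$ may meet one another, as they do in [DZ, 2.10].

**2.5** Suppose that $m=0$ in 2.3. We show that $X$ is not minimal.

Here $J=0$ and $Z=Y_{\min}$. By 1.1, $q$ is a singular point of a fibre. Thus $X\to Z$ is an isomorphism outside the singular points of fibres, and a $(-1)$-curve of $Z$, being a section, lifts to a $(-1)$-curve $C$ on $X$.

Contract $C$. The new surface has an effective anti-bicanonical divisor. Suppose that it also has an effective anticanonical divisor, and let $B\in|-K_X+C|$ be its pull-back. Since $|-K_X|=\emptyset$, the divisor $B$ does not contain $C$. As $B\cdot C=0$, it is disjoint from $C$.

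Now $K_X$ is trivial on a general fibre. So $B$ and $C$ cut out two distinct, linearly equivalent points on an integral curve of arithmetic genus one, which is impossible. Hence contracting $C$ gives a Coble surface.

Together with 2.2, this proves:

**2.6 Theorem** ([DZ, 2.5]). *Let $X$ be a minimal Coble surface, and let $E$ be a $(-1)$-curve such that $(X,E)$ is of elliptic type with $m=0$. Then $|-2K_X+2E|$ has no fixed part, $Y$ is a Halphen surface of index 2, and $q$ is a singular point of a non-multiple fibre.*

## 3. The rational case

**3.1** On $\mathbf F_n$, let $f$ be a fibre and $s$ a section with $s^2=-n$. The effective classes are the non-negative combinations of $s$ and $f$, and $-K\sim2s+(n+2)f$. Every section has class $s+jf$ with $j=0$ or $j\ge n$.

We write $\Phi_d$ for a sum of $d$ fibres and $\Sigma_d$ for a sum of $d$ members of $|s|$, with repetitions allowed. Thus $\Sigma_d=ds$ when $n>0$. The letter $t$ denotes a smooth irreducible rational curve, and $k$ a positive integer.

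**3.2 Theorem** ([DZ, 3.2], corrected). *Assume $(*)$, with $(X,E)$ of rational type. Then $L_0$ is reduced, and*
$$\bar P=L_0+2Q\qquad\text{for some } Q\in|-K_Z-L|. \tag{3.1}$$
*Moreover, $\sigma$ can be chosen so that $(Z,L,\bar P)$ is given by a row of the following table.*

| Row | $Z$ | $L$ | $\bar P$ | Conditions |
|---|---|---|---|---|
| I | $\mathbf F_1$ | $f$ | $2t+\Phi_1$ | $t\sim2s+2f$ |
| II | $\mathbf F_1$ | $kf$ | $2s+2t+\Phi_{4-k}$ | $t\sim s+f$; $k\le2$ |
| III | $\mathbf F_1$ | $f$ | $2s+2t+\Phi_1$ | $t\sim s+2f$; $\Phi_1$ misses $s\cap t$ |
| IV | $\mathbf F_n$ | $kf$ | $4s+\Phi_{2n+4-k}$ | $n\ge1$; $k\le n+2$ |
| V | $\mathbb P^2$ | line | $L_0+2Q$ | $Q$ a conic, possibly degenerate |
| VI | $\mathbf F_n$ | $s+(n+e)f$ | $\Sigma_3+\Phi_{n+4-e}$ | $0\le e\le2$; $n+2e\ge2$; $\Sigma_3=3s$ unless $(n,e)=(0,1)$ |
| VII | $\mathbf F_n$ | $s+(n+e)f$ | $gt+\Sigma_{3-g}+\Phi_{n+4-e-g(2-e)}$ | $t\sim s+(2-e)f$; $1\le g\le3$; $(n,e)=(0,1)$, $(1,1)$ or $(2,0)$ |

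*Here $m=0$ in rows I–IV, $m=1$ in row V, and $m=n+2e$ in rows VI and VII.*

**3.3 Remark.** The sixteen cases of [DZ, 3.2] are obtained from the table as follows. If $m=0$, let $M_1$ be a general fibre. If $m>0$, put $k=1$ and let $M_1$ be a general member of $|L|$. The divisor called $\Gamma$ in [DZ] is $kM_1+\bar P$.

When $n=1$, except in row VI, one also contracts $s$ to a point $p_1\in\mathbb P^2$. Fibres become lines through $p_1$. Irreducible curves of class $s+f$, $s+2f$ and $2s+2f$ become, respectively, lines missing $p_1$, conics through $p_1$ and conics missing $p_1$.

| Row | Case in [DZ, 3.2] |
|---|---|
| I, II, III | (1), (2), (3) respectively |
| IV | (4) if $n=1$; (13) if $n\ge2$ |
| V | (5) if $Q$ is smooth; (6) otherwise |
| VI | (11) if $(n,e)=(0,1)$; (12) with $h=3$ if $(n,e)=(2,0)$; otherwise (16), (14), (15) for $e=0,1,2$ |
| VII | (10) if $(n,e)=(0,1)$; (12) with $h=3-g$ if $(n,e)=(2,0)$; for $(n,e)=(1,1)$, (7) if $g=3$ and (8) if $g\le2$ |

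In Cases (2)–(16), the incidence conditions not shown in our table concern only the position of $M_1$. They hold because $M_1$ is smooth, is transversal to $s$ and to the components of $\bar P$, and avoids any prescribed finite set. This is clear in rows II–IV. In rows V–VII it is Bertini's theorem for hyperplane sections: $|L|$ is free, and it embeds $Z$ except when $e=0$, in which case it embeds $Z\setminus s$ and $M_1$ misses $s$.

In row I the fibre $\Phi_1$ may be tangent to $t$. Outside characteristic 2, this is the only way in which normal crossings can fail in Case (1).

The theorem also shows that Case (9) is empty, that $g_1=2$ in Case (5), and that $k\le n+2$ in Cases (4) and (13).

**3.4** We begin the proof of Theorem 3.2 with (3.1), which holds for every choice of $\sigma$.

Suppose that $2C\le L_0$ for an irreducible curve $C$. By Lemma 1.4(2), $C$ is a line or a fibre, so it moves. But $2\sigma^*C\le M_0\le2A$, so $\sigma^*C\le A$, and $A$ does not move. Hence $L_0$ is reduced.

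The equality $2\bar A=L_0+\bar P$ now shows that $Q=\bar A-L_0$ is effective. This gives (3.1).

**3.5** Case $m>0$. Here $L$ is the class of a line or a conic, or else $L\cdot f=1$. In each case $\gamma(M)=\gamma(L)=0$, and (1.2) gives:

$(\dagger)$ *Every component $C$ of $\bar P$ has $L\cdot C\le2$, with equality for at most one $C$.*

Let $Z=\mathbb P^2$. If $L$ had degree 2, then by $(\dagger)$ the support of $\bar P$ would be a single line. This is impossible, since $\bar P$ contains the reduced conic $L_0$. So $L$ is a line, and we are in row V.

Let $Z=\mathbf F_n$, and put $e=L\cdot s\ge0$. Then
$$L\sim s+(n+e)f,\qquad m=n+2e,\qquad Q\sim s+(2-e)f .$$
Since $Q$ is effective, $e\le2$. Since $L$ is positive on $(-1)$-curves, $(n,e)\ne(1,0)$, and so $m\ge2$. As $L_0\cdot f=Q\cdot f=1$, formula (3.1) shows that $\bar P$ consists of fibres and of sections, the latter having total multiplicity 3.

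If all these sections have class $s$, we are in row VI. Indeed, they coincide when $n>0$, and by $(\dagger)$ they coincide when $(n,e)=(0,2)$.

Otherwise one of them is $t\sim s+jf$ with $j\ge\max(n,1)$. The inequalities $L\cdot t=e+j\le2$ and $n+2e\ge2$ leave only
$$(n,e,j)=(0,1,1),\quad(1,1,1),\quad(2,0,2).$$
In each case $L\cdot t=2$, so there is only one such $t$ by $(\dagger)$. This is row VII.

Here and below, the number of fibres in $\bar P$ is determined by $\bar P\sim-2K_Z-L$.

**3.6** Case $m=0$. After exchanging the rulings of $\mathbf F_0$ if necessary, we have $Z=\mathbf F_n$ and
$$L\sim kf,\qquad Q\sim2s+(n+2-k)f. \tag{3.2}$$
Any birational morphism over $\mathbb P^1$ from $Y$ to a $\mathbb P^1$-bundle can serve as $\sigma$; call it a *model*. We use two standard ways of choosing a model.

(a) Given a section $S$ on $Y$, some model is an isomorphism near $S$. Indeed, $K_Y$ has degree $-2$ on a reducible fibre, and among its components only the $(-1)$-curves have negative degree. These therefore have total multiplicity at least 2, so one of them misses $S$. Contract it and repeat.

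(b) If a model blows up a point $x\in\mathbf F_n$, the elementary transformation at $x$ gives another model. It is $\mathbf F_1$ if $n=0$. If $n\ge2$ and $x\notin s$, it is $\mathbf F_{n-1}$, with the same negative section.

Let $T$ be the horizontal part of $A$. It has degree 2 on fibres, and $\bar T\le Q$. By (1.1), the horizontal part of $P$ is $2T$. Its components have negative self-intersection by Lemma 1.2. There are three possibilities.

*$T$ is twice a section.* Apply (a) to this section. Its image has negative square, so it is $s$, and $n\ge1$. Since $Q$ is effective, $k\le n+2$. This is row IV.

*$T$ is an integral bisection.* As $Y\ne\mathbf F_0$, we may assume $n\ge1$ by (b). Write $\bar T\sim2s+jf$. From $\bar T\cdot s\ge0$ and $\bar T\le Q$ we get
$$2n\le j\le n+2-k .$$
Hence $n=k=1$ and $j=2$. Since $\gamma(\bar T)=0$, the curve $\bar T$ is smooth. This is row I.

*$T=G_1+G_2$ is a sum of distinct sections.* Put $\delta=G_1\cdot G_2$. Applying (a) to $G_2$ gives a model with
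$$n\ge1,\qquad \bar G_2=s,\qquad \bar G_1\cdot \bar G_2=\delta .$$
Among models with these properties, take one with $n$ least. It is an isomorphism over $\bar G_1\cap\bar G_2$, since blowing up a common point would lower the intersection number.

We have $\bar G_1\sim s+(n+\delta)f$, so $\bar G_1^2>0>G_1^2$. Hence the model blows up a point $x\in\bar G_1\setminus s$. The curve contracted in the elementary transformation at $x$ misses the proper transform of $\bar G_1$, so this transformation preserves $\bar G_1\cdot\bar G_2$. By (b) and the choice of $n$, we conclude that $n=1$.

Now $\bar T\le Q$ and (3.2) give $k+\delta\le2$. If $\delta=0$, we are in row II. If $\delta=1$, then $k=1$ and $\bar P=2\bar G_1+2\bar G_2+\Phi_1$. The fibre $\Phi_1$ misses $\bar G_1\cap\bar G_2$, because $\sigma$ is an isomorphism there and no three components of $P$ have a common point. This is row III, and Theorem 3.2 is proved. ∎

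**3.7** It remains to justify the two corrections. Both examples use the following construction.

Take $Z$, $L$ and $\bar P=L_0+2Q$ as in Theorem 3.2. Let $\sigma:Y\to Z$ be a sequence of blow-ups such that $P:=\sigma^*\bar P-2R$ is effective, and put $M=\sigma^*L$. The anticanonical divisor $A=\sigma^*(L_0+Q)-R$ is effective, since $2A=\sigma^*L_0+P$.

Suppose that $M+P'$ is not nef for any $P'$ with $0<P'\le P$. Since $|M|$ is free and a mobile part is nef, $P$ is then the fixed part of $|-2K_Y|$. Any $A'\in|-K_Y|$ satisfies $2A'\ge P$. As $L_0$ is reduced, this gives $\bar A'\ge L_0+Q$, and hence $A'=A$.

Now blow up a point $q\notin A$ at which some member of $|M|$ is singular. The result is a Coble surface satisfying $(*)$, with the given $M$ and $P$. In the examples, a curve and its proper transforms have the same name.

**3.8 Example.** Assume that the characteristic is not 2. In row I, take $Q=t$, and take for $L_0$ a fibre $f_0$ tangent to $t$. Blow up the point of tangency, obtaining $E_1$. Next blow up the common point of $t$, $f_0$ and $E_1$, obtaining $E_2$. Finally blow up five general points on each of $t$ and $E_2$. Then
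$$P=2t+f_0+E_1+2E_2,\qquad t^2=-3,\quad f_0^2=E_1^2=-2,\quad E_2^2=-6 .$$
The curves $t$, $f_0$ and $E_1$ are disjoint, and each meets $E_2$ once.

Let $0<P'\le P$. If $P'$ contains $E_2$, then $(M+P')\cdot E_2\le4-6<0$. Otherwise, every component $C$ of $P'$ has $(M+P')\cdot C\le M\cdot C+C^2<0$. So 3.7 applies, with $q$ the node of the fibre through one of the five points chosen on $t$.

Among the cases of [DZ, 3.2] with $m=0$, only Case (1) allows an integral bisection in $P$. All components of $P$ other than $t$ lie in the fibre $\sigma^*f_0$, which meets $t$ in a single point. Hence, in any plane model of type (1), the line $H_1$ is tangent to the conic $G_1$. The normal crossing condition cannot be achieved.

**3.9 Example.** On $\mathbf F_0$, take $L_0=Q=t$, a smooth curve of class $s+f$. At each of three points of $t$, proceed as follows. Blow up the point, obtaining $E_{1i}$. Blow up $t\cap E_{1i}$, obtaining $E_{2i}$. Then blow up five general points of $E_{2i}$. We get
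$$P=3t+\sum_{i=1}^3(E_{1i}+2E_{2i}),\qquad t^2=-4,\quad E_{1i}^2=-2,\quad E_{2i}^2=-6 .$$
The curves $t$ and $E_{1i}$ are mutually disjoint, and $E_{2i}$ meets $t$ and $E_{1i}$ once each. The two inequalities of 3.8 hold again. So 3.7 applies with any point $q$ of $\mathbf F_0\setminus t$, since the two rulings through $q$ form a member of $|L|$ singular there.

Here $m=2$, which leaves Cases (10), (11) and (12) of [DZ, 3.2]. The system $|M|$ maps $Y$ onto a smooth quadric, and this excludes (12). Also $M\cdot t=2$, which excludes (11). We are therefore in Case (10), with $g_1=3$.
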